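# There are more high-girth Steiner triple systems than conjectured

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glock, Kühn, Lo and Osthus conjectured an asymptotic formula for the number of Steiner triple systems of order $n$ and girth greater than $g$. Kwan, Sah, Sawhney and Simkin proved that this formula is a lower bound. We disprove the conjecture for every $g\ge 4000$: the true number is larger by a factor $e^{\Omega(n^2)}$. The proof gives a general variational lower bound, by tilting to inhomogeneous models that satisfy the degree constraints exactly.

## 1. Introduction

A family of triples is *linear* if no two of its triples share a pair. Write $v(R)$ for the number of points covered by a family $R$. A *Steiner triple system* on $[n]$ is a linear family covering every pair. It has *girth greater than $g$* if no $j$ points with $4\le j\le g$ carry $j-2$ triples. Let $S_g(n)$ be the number of such systems. Throughout, $n\equiv1,3\pmod 6$ tends to infinity with $g$ fixed.

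An *Erdős configuration* is a linear family $E$ with $|E|\ge2$ such that
$$v(E)=|E|+2,\qquad v(R)\ge |R|+3\quad\text{for all }R\subsetneq E\text{ with }|R|\ge2 .$$
It has at least six points. Each point lies in at least two triples, since deleting a triple cannot uncover a point. Every linear family $R$ with $|R|\ge 2$ and $v(R)\le|R|+2$ contains an Erdős configuration. So a system has girth greater than $g$ exactly when it contains none on at most $g$ points.

Let $\mathcal E_j$ be the set of Erdős configurations with point set $[j]$, and put
$$\rho_g=\sum_{j=6}^g\frac{6|\mathcal E_j|}{j!}.$$
This is the constant written $\sum_j \mathrm{erd}_j/(j-2)!$ in [KSSS].

**Conjecture** (Glock, Kühn, Lo and Osthus [GKLO]). For every fixed $g$,
$$S_g(n)=\big((1+o(1))\,n\,e^{-2-\rho_g}\big)^{n^2/6}.$$

### Previous results

For $g\le5$ the girth condition is vacuous, and the formula is due to Linial and Luria [LL] and Keevash [K]. Bohman and Warnke [BW] also conjectured the case $g=6$.

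In their proof of Erdős's conjecture that high-girth systems exist, Kwan, Sah, Sawhney and Simkin proved the conjectured lower bound for every $g$ [KSSS, Theorem 1.3]. They stated that they believe it is best possible. Recently Kwan and Pham [KP] determined $S_6(n)$ up to a factor $e^{o(n^2)}$.

I know of no earlier improvement to the constant in the bound of [KSSS], and of no result deciding the conjecture for any $g\ge7$.

### New results

**Theorem 1.** There is an absolute constant $c>0$ such that for every $g\ge4000$,
$$S_g(n)\ge\big((1-o(1))\,n\,e^{-2-\rho_g+(cg)^g}\big)^{n^2/6}.$$
In particular, the conjecture is false for all these $g$.

We will see that $\rho_g\le(5g/4)^g$. So the correction to the constant is $\rho_g^{1-o(1)}$ as $g\to\infty$.

Let $\Omega$ be a finite set with the uniform measure. For a symmetric $f:\Omega^3\to\mathbb R$ and a family $H$ of triples, let
$$t(H,f)=\mathbb E\prod_{\{i,j,k\}\in H}f(x_i,x_j,x_k),$$
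where the $x_i\in\Omega$ are independent and uniform. A *kernel* is a symmetric $W:\Omega^3\to(0,\infty)$ with $\mathbb E_zW(x,y,z)=1$ for all $x,y$. Define
$$\Psi_g(W)=\mathbb E[W\log W]+\sum_{j=6}^g\frac6{j!}\sum_{E\in\mathcal E_j}t(E,W).$$

**Theorem 2.** For every $g\ge6$ and every kernel $W$,
$$S_g(n)\ge\big((1-o(1))\,n\,e^{-2-\Psi_g(W)}\big)^{n^2/6}.$$

The constant kernel has $\Psi_g(1)=\rho_g$. Section 2 finds a better kernel, and Sections 3–6 prove Theorem 2. I do not prove a matching upper bound, or decide the conjecture for $7\le g<4000$.

### Method and credit

The starting point is the large deviation lower bound of Dhara and Sen [DS] for graphs with given degrees. They tilt to an inhomogeneous model and correct it so that all expected degrees are exact. Imposing the constraints then has negligible cost, so only relative entropy is paid.

A Steiner triple system is a 3-graph with all pair degrees equal to one. Here the constraints have a cost of order $n^2$, but that cost does not depend on the tilt. The cost of avoiding Erdős configurations does depend on the tilt, and a tilt can save more than it costs.

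Trade-offs between entropy and a Poisson cost also govern the critical lower tails in [KP]; see also [JPPS]. Our completion step follows the absorber-and-booster scheme of Delcourt and Postle [DP1, DP2]. Lemma 7 adapts the moment method of [KSSS]. Martingale weights, as in Section 5, go back to the colouring arguments of Kahn and Johansson.

## 2. A kernel that beats the constant

The *grid* consists of the three rows and three columns of a $3\times3$ array of points. It is known that the grid can have negative density in a signed function [S], and Conlon, Lee and Versteegen [CLV] used this to show that it is not Sidorenko. We need an explicit example that also annihilates every other small family.

**Lemma 3.** Let $\beta=144/(32\cdot14^9)>2\cdot10^{-10}$. There are a finite $\Omega$ and a symmetric $f:\Omega^3\to[-1,1]$ with $\mathbb E_zf(x,y,z)=0$ such that, for every linear $H$ with $1\le|H|\le7$,
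$$t(H,f)=\begin{cases}-\beta&\text{if $H$ is a grid,}\\0&\text{otherwise.}\end{cases}$$

*Proof.* Let $\Omega_1,\Omega_2$ be copies of $[4]$, and let $\Omega_3=\binom{[4]}2$. For $(a,b,c)\in\Omega_1\times\Omega_2\times\Omega_3$, put $u(a,b,c)=\operatorname{sign}(b-a)$ if $c=\{a,b\}$, and $u(a,b,c)=0$ otherwise. Extend $u$ symmetrically to the 14-point disjoint union $\Omega_0$ of the three parts, with value zero when two arguments lie in the same part. Then
$$\sum_cu(a,b,c)u(a',b',c)=[a=a'][b=b']-[a=b'][b=a'].$$

A map from the grid to $\Omega_0$ contributes to $t(\text{grid},u)$ only if its pattern of parts is one of the 12 Latin squares of order three. These are equivalent under row and column permutations. Each contributes
$$\sum_{a,b\in[4]^3}\ \prod_{i\in\mathbb Z_3}\big([a_i=a_{i+1}][b_i=b_{i+2}]-[a_i=b_{i+2}][b_i=a_{i+1}]\big)=16-3\cdot4+3\cdot16-64=-12,$$
where terms are grouped by the number of negative factors. Hence $t(\text{grid},u)=-144/14^9$.

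On $\Omega=\Omega_0\times\mathbb Z_8$ define
$$f\big((x_1,\theta_1),(x_2,\theta_2),(x_3,\theta_3)\big)=u(x_1,x_2,x_3)\cos\big(2\pi(\theta_1+\theta_2+\theta_3)/8\big).$$
Its marginals vanish. Expanding the cosines shows that $t(H,f)$ equals $2^{-|H|}t(H,u)$ times the number of signings $H\to\{\pm1\}$ whose sum at each point is $0$ modulo $8$.

Suppose $|H|\le7$ and such a signing exists. The sums are then exactly zero, so there are equally many positive and negative triples, at most three of each. Each point of a positive triple lies in a negative triple, and different points give different triples by linearity. So there are three triples of each sign, any two of opposite sign meet, and each point lies in exactly one of each sign. Thus $H$ is a grid. A grid has two such signings, which gives the value $-\beta$. ∎

Let $N_j$ be the number of members of $\mathcal E_j$ that contain a grid, and let $\sigma_g=6N_g/g!$.

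**Lemma 4.** For $g\ge19$ we have $g^{-38}(g/11)^g\le\sigma_g\le\rho_g\le(5g/4)^g$.

*Proof.* Since $|\mathcal E_j|\le(j^3/6)^{j-2}/(j-2)!$, for $j\ge6$ we have
$$6|\mathcal E_j|/j!\le216j^{-4}(e^2j/6)^j\le\tfrac16(5j/4)^j.$$
Summing gives the upper bound.

For the lower bound we use a move similar to the Henneberg moves of rigidity theory. Take $E\in\mathcal E_j$, a triple $abc\in E$, and a point $d$ lying in no triple with $c$. Put $z=j+1$ and
$$E'=(E\setminus\{abc\})\cup\{zab,zcd\}.$$
This is linear, with $j-1$ triples on $j+1$ points. To see that $E'\in\mathcal E_{j+1}$, let $R\subsetneq E'$ have at least two triples. If $|R|=2$, then $v(R)\ge5$ by linearity. Otherwise let $R_0=R\cap E$.

- If $R=R_0$, then $v(R)\ge|R|+3$ because $R\subsetneq E$.
- If $R$ has one new triple, then $v(R)\ge v(R_0)+1\ge|R|+3$.
- If $R$ has both, then $R_0\cup\{abc\}\subsetneq E$, so $v(R)\ge v(R_0\cup\{abc\})+1\ge|R|+3$.

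A grid together with its main diagonal is an Erdős configuration. Indeed, the off-diagonal points force any nonempty subfamily of minimum degree at least two to contain the whole grid, and the grid has nine points and six triples. Apply the move to the diagonal, and afterwards always with $c$ the newest point. This shows that $N_j\ge1$ for all $j\ge9$.

Now let $j\ge19$, and let $E\in\mathcal E_j$ contain a grid. All degrees are at least two and their average is less than three. So at least $j/2-9$ points outside a fixed grid have degree at most three. Each such point $c$ gives at least $2(j-7)$ moves that preserve the grid.

Each $E'$ arises at most four times, because the move is determined by which neighbour of $z$ is $d$. Hence $N_{j+1}\ge N_j(j-18)^2/4$, and
$$\sigma_g\ge\frac{((g-19)!)^2}{4^g\,g!}\ge g^{-38}(g/4e)^g.\qquad∎$$

**Proof of Theorem 1 from Theorem 2.** Write $\rho=\rho_g$ and $\sigma=\sigma_g$. Take
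$$W=1+\varepsilon f,\qquad \varepsilon=\Big(\frac{\beta\sigma}{2\rho g^8}\Big)^{1/2}.$$
Then $g\varepsilon<1$, so $W$ is a kernel. Also $\mathbb E[W\log W]\le\mathbb E[W(W-1)]\le\varepsilon^2$. For $E\in\mathcal E_j$ with $j\le g$, Lemma 3 gives
$$t(E,W)=\sum_{H\subseteq E}\varepsilon^{|H|}t(H,f)\le1-\beta\varepsilon^6\,[E\text{ contains a grid}]+(g\varepsilon)^8 .$$
Therefore
$$\rho-\Psi_g(W)\ge\beta\sigma\varepsilon^6-\rho g^8\varepsilon^8-\varepsilon^2=\varepsilon^2\Big(\frac{\beta^3\sigma^3}{8\rho^2g^{16}}-1\Big).$$
By Lemma 4, the fraction is at least $10^{-30}g^{-130}(g/2080)^g$. For $g\ge4000$ this exceeds $2$, since $\log(g/2080)>0.65$ and $0.65g>130\log g+70$. So, using Lemma 4 again,
$$\rho-\Psi_g(W)\ge\frac{\beta^4\sigma^4}{32\rho^3g^{24}}\ge(cg)^g$$
for an absolute constant $c>0$. ∎

## 3. Tools

We identify triples with triangles of $K_n$. A graph is *divisible* if its degrees are even and its number of edges is a multiple of three.

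**Omni-absorber theorem** ([DP1], restated in [DP2, §1.3]; the triangle case). There is a constant $C$ such that the following holds for large $n$. Let $X\subseteq K_n$ satisfy $\sqrt n\log n\le\Delta(X)\le n/C$. Then there are a graph $A\subseteq K_n\setminus X$ with $\Delta(A)\le C\Delta(X)$ and a family $\mathcal H$ of triangles of $X\cup A$ such that:

- each edge lies in at most $C$ members of $\mathcal H$;
- for every divisible $L\subseteq X$, some subfamily of $\mathcal H$ decomposes $L\cup A$.

**Local lemma** (with the conditional bound of [HSS]). Suppose each bad event depends on at most $g$ of a collection of independent variables. Suppose that, for each variable, the probabilities of the bad events involving it sum to at most $1/(4g)$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event depending on $k$ variables by at most $2^k$.

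This is the usual asymmetric form with weights $2\Pr(B)$.

**Freedman's inequality** (continuous time; see [vdG]). A martingale starting at zero, with jumps of size at most $b$ and predictable quadratic variation at most $V$, ever reaches absolute value $a$ with probability at most $2\exp(-a^2/(2V+2ab))$.

We also need a locally sparse pair of decompositions of the same graph.

**Lemma 5.** For every $k\ge1$ there are disjoint, finite, nonempty linear families $\mathcal B^+,\mathcal B^-$ that cover the same pairs and have the following property. Every $Q\subseteq\mathcal B^+\cup\mathcal B^-$ with $1\le|Q|\le k$ has $v(Q)\ge|Q|+2$. If equality holds and $|Q|\ge2$, then every triple of $Q$ shares a pair with another.

*Proof.* Tile the hyperbolic plane by equilateral triangles, $10k$ at each vertex, and colour the triangles alternately $+$ and $-$. The group of colour-preserving symmetries is finitely generated and linear, so it is residually finite by Malcev's theorem.

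This group has finitely many vertex orbits and finite stabilisers. So only finitely many conjugacy classes move some vertex by graph distance at most $10k$. Take a normal subgroup of finite index that avoids the nontrivial ones, and let $\mathcal B^\pm$ be the two colour classes in the quotient. Each covered pair lies in one triple of each colour. Every connected family of at most $k$ triples lifts isomorphically to the tiling.

A cycle of length $\ell$ in the tiling that encloses $i\ge1$ vertices encloses $2i+\ell-2$ triangles. Hence $10ki\le3(2i+\ell-2)$, which gives $\ell>3k$. So no cycle in the lift of a component of $Q$ encloses a vertex, and the graph of pairs covered by $Q$ is outerplanar. Extend it to a triangulated polygon. This has exactly $v(Q)-2$ triangles, and they are connected through shared edges. Both assertions follow. ∎

## 4. Preparation

Fix $g$ and $W$; implicit constants may depend on them. Set
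$$p=(\log n)^{-2},\qquad\eta=p^3,\qquad K=\eta^{-4}.$$
The notation $\tilde O$ hides a fixed power of $\log n$.

Let $\mathcal E$ be the set of Erdős configurations in $[n]$ on at most $g$ points. For a nonempty family $R$, the definition gives
$$\#\{E\in\mathcal E:|E|=k,\ E\supseteq R\}=\begin{cases}O(n^{k-|R|})&\text{always,}\\O(n^{k-|R|-1})&\text{if }2\le|R|<k.\end{cases}\tag{1}$$

### 4.1 The absorber

Choose a graph $X$ with $\Delta(X)\le2pn$ in which any two vertices have at least $p^2n/2$ common neighbours. The random graph $G(n,p)$ has these properties with high probability. Take $A$ and $\mathcal H$ from the omni-absorber theorem, and put $X_0=X\cup A$.

Apply Lemma 5 with $k=2g+1$ and fix a *root* $H_0\in\mathcal B^+$. Independently for each $H\in\mathcal H$, extend a fixed bijection $H_0\to H$ to a uniformly random injection $\phi_H$ of the points of $\mathcal B^+$ into $[n]$. Put
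$$F_H=\phi_H\big((\mathcal B^+\cup\mathcal B^-)\setminus\{H_0\}\big),\qquad F=\bigcup_HF_H.$$
The *booster edges* of $H$ are the pairs covered by $F_H$, other than the three pairs in $H$.

Call a family *clean* if it is nonempty and none of its triples contains an edge of $X_0$.

**Lemma 6.** If $1\le|Q|\le2g$, then $\sum_H\Pr(Q\subseteq F_H)=O(n^{-|Q|})$. If $Q$ is clean, the sum is $O(pn^{-|Q|})$.

*Proof.* There are $O(1)$ choices for the preimages of the points of $Q$. Fix one, with preimage family $Q'$, and suppose that $r$ of these points lie in $H_0$. For $r=0,1,2,3$, the number of compatible $H$ is $O(pn^2)$, $O(pn)$, $O(1)$, $O(1)$ respectively. Each contributes $O(n^{r-v(Q)})$.

If $r\le1$, use $v(Q)\ge|Q|+2$. If $r\ge2$, use
$$v(Q)-r=v(Q'\cup\{H_0\})-3\ge|Q|.$$
Equality requires a triple of $Q'$ to share a pair with $H_0$, and then $Q$ is not clean. ∎

Since $\Delta(X_0)=O(pn)$ and configurations are linear, every triple $T$ satisfies
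$$\#\{E\in\mathcal E:|E|=k,\ T\in E,\ E\setminus\{T\}\text{ is not clean}\}=O(pn^{k-1}).\tag{2}$$

A *witness* for a family $Q$ is a partition of $Q$ whose parts are assigned to distinct sets $F_H$. It *holds* if each part lies in its assigned set. Declare the following events bad:

1. a booster edge of $H$ lies in $X_0$;
2. two members of $\mathcal H$ have a common booster edge;
3. a given witness for some $E\in\mathcal E$ holds.

The bad events involving a fixed $H$ have total probability $O(p)$. For type 1, this is because each booster edge has a random endpoint. For the other types, condition on $\phi_H$. For type 2, a given pair is a booster edge of $O(pn/n+pn^2/n^2)=O(p)$ other members in expectation.

For type 3, the part $R$ assigned to $F_H$ has $O(1)$ choices, and $R\ne E$ by Lemma 5. Parts with $|R|=1$ contribute $O(p)$ by Lemma 6, (1) and (2). Larger parts contribute $O(1/n)$ by Lemma 6 and (1).

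The local lemma therefore applies. From now on we condition on no bad event occurring. A given point is a non-root point of at least $k$ of the injections with probability at most $\binom{|\mathcal H|}k(O(1/n))^k$. So with probability $1-o(1)$ the booster edges form a graph of maximum degree $O(pn)$.

### 4.2 Extension counts

Independently of $F$, give each triple a Poisson clock of rate $K/n$. Let $F'$ be the set of triples whose clocks ring during $[0,1]$.

**Lemma 7.** Let $\mathcal Q$ be a fixed multiset of families, each with at most $2g$ triples. Put
$$\mu(U)=\sum_{Q\in\mathcal Q,\ Q\supseteq U}n^{-|Q\setminus U|},\qquad\kappa=\max_{U\ne\emptyset}\mu(U),$$
and let $\mu_0$ be the contribution of the non-clean families to $\mu(\emptyset)$. With probability $1-n^{-\omega(1)}$:

(a) at most $\tilde O(\mu(\emptyset)+\kappa)$ members of $\mathcal Q$ lie in $F\cup F'$;

(b) at most $O(p\mu(\emptyset)+\mu_0)+\tilde O(\kappa)$ members of $\mathcal Q$ lie in $F$.

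*Proof.* Call the sets $F_H$ *sources*. For (a), also regard each $F'\cap\{T\}$ as a source that witnesses may use. Let $N$ count the witnesses for members of $\mathcal Q$ that hold, and let $\ell=\lceil\log^2n\rceil$.

First work in the unconditioned product space. Fix fewer than $\ell$ witnesses and reveal the sources they use. These contain $O(\ell)$ triples. A further witness assigns some subfamily $U$ to revealed sources. If it is to hold, there are $\tilde O(1)$ choices for $U$ and its assignment. Its other parts use fresh independent sources.

By Lemma 6, the conditional expectation of $N$ is therefore at most a deterministic quantity $\Lambda$ of the form stated in (a) or (b). Induction gives $\mathbb EN^\ell\le\Lambda^\ell$.

Now $N^\ell$ is a sum of indicators, each involving at most $2g\ell$ sources. So the conditioning increases its expectation by a factor of at most $4^{g\ell}$. Markov's inequality gives $\Pr(N>e4^g\Lambda)\le e^{-\ell}$. ∎

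Given a set $S$ of triples, an *$s$-extension* of a triple $T$ is a pair $(E,Z)$ with
$$T\in E\in\mathcal E,\qquad Z\subseteq E\setminus\{T\},\qquad|Z|=s,\qquad E\setminus(Z\cup\{T\})\subseteq S.$$
Call $T$ *blocked* if it has a $0$-extension for $S=F$. For a pair $e$, let $\mathcal T_e$ be the set of triples containing $e$ whose other two pairs lie in $X$.

**Lemma 8.** With probability $1-o(1)$, the following hold for all triples $T\ne T^*$ and all pairs $e$.

For $S=F\cup F'$:

- **(C1)** $T$ has $\tilde O(n^s)$ $s$-extensions.
- **(C2)** For $s\ge2$, only $\tilde O(n^{s-2})$ of them have $T^*\in Z$.
- **(C3)** $T$ has $\tilde O(1)$ extensions $(E,\{T'\})$ with $e\subset T'$.
- **(C4)** There are $\tilde O(1)$ choices of $(T',E,E^*)$ such that $(E,\{T'\})$ extends $T$, $(E^*,\{T'\})$ extends $T^*$, $T^*\notin E$ and $T\notin E^*$.

For $S=F$:

- **(C5)** For $s\ge1$, $T$ has $O(pn^s)$ $s$-extensions with $Z\ne E\setminus\{T\}$.
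- **(C6)** Only $O(pn)$ triples containing $e$ are blocked, and at most half of $\mathcal T_e$ is blocked.

*Proof.* Apply Lemma 7, with $Q$ the family required to lie in $S$, and take a union bound. It remains to estimate $\mu(U)$.

For (C1), apply (1) to $\{T\}\cup U$ to get $\mu(U)=O(n^s)$. For (C2), apply it to the proper subfamily $\{T,T^*\}\cup U$ to get $\mu(U)=O(n^{s-2})$.

For (C3), (1) gives $\kappa=O(1)$. Linearity forces $e\not\subset T$, so at least four points of $E$ are prescribed. Hence $\mu(\emptyset)=O(1)$.

For (C4), we have $Q=(E\cup E^*)\setminus\{T,T^*,T'\}$. First choose $E$ and $T'$, weighting each triple of $Q\setminus U$ by $1/n$. By (1), the total weight is $O(n)$, and it is $O(1)$ if $U\cap E\ne\emptyset$. Next choose
$$R=E^*\cap(E\cup U\cup\{T^*\})\supseteq\{T^*,T'\}$$
in $O(1)$ ways, and extend it to $E^*$. This has total weight $O(1)$, and $O(1/n)$ if $R\ne E^*$.

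If $U\neq\emptyset$, we may assume by symmetry that $U$ meets $E$. So the contribution is $O(1)$ except possibly when $U=\emptyset$ and $R=E^*$. In that case $E^*\setminus\{T^*\}\subseteq E$. As $E^*$ has minimum degree at least two, $E$ covers $T\cup T^*$. This prescribes at least four points of $E$, so the first factor is again $O(1)$.

For (C5), (1) and (2) give $\mu(\emptyset)=O(n^s)$, $\mu_0=O(pn^s)$ and $\kappa=O(n^{s-1})$.

For (C6), let $\mathcal T$ be either $\mathcal T_e$ or the set of all triples containing $e$. Take the families $E\setminus\{T\}$ with $T\in\mathcal T$ and $T\in E$. Then $\mu(\emptyset)=O(|\mathcal T|)$ and $\mu_0=O(p|\mathcal T|)$. For $U\ne\emptyset$, each $T$ contributes $O(1/n)$ through families with $U\ne E\setminus\{T\}$. If $U=E\setminus\{T\}$, then $U$ covers the points of $T$, which leaves $O(1)$ choices. Thus $\kappa=O(1)$. ∎

Fix the injections so that no bad event occurs, the booster edges have maximum degree $O(pn)$, (C5) and (C6) hold, and (C1)–(C4) hold with probability $1-o(1)$ over the clocks.

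### 4.3 Initial weights with exact degrees

Let $G$ be $K_n$ with $X_0$ and all booster edges removed. A *main* triple is an unblocked triangle of $G$. A *reserve* triple is an unblocked member of $\mathcal T_e$ for some $e\in G$. Neither kind belongs to $F$. Each $e\in G$ lies in $n-O(pn)$ main triples and at least $p^2n/4$ reserve triples.

Split $[n]$ as evenly as possible into classes indexed by $\Omega$. Let $W_T$ be the value of $W$ on the classes of the points of $T$. For $e\in G$, the defect
$$d_e=1-\sum_{\text{main }T\supset e}W_T/n$$
is $O(p)$. We remove it with the edge gadget of [BKLMO].

For a 5-set $J\supset e$, give a triple $T\subset J$ weight $-1/6$ if $|T\cap e|=1$, and weight $1/3$ otherwise. These weights sum to $1$ at $e$ and to $0$ at every other pair. Average them over the $\Theta(n^3)$ sets $J\supset e$ whose triples are all main. Multiply by $d_e$, sum over $e$, and add the result to $W_T/n$.

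A triple lies in $O(n^2)$ five-sets, so its weight changes by $O(p/n)$. We obtain weights on the main triples with
$$x_T(0)=(1+O(p))\frac{W_T}n,\qquad\sum_{\text{main }T\supset e}x_T(0)=1\quad(e\in G).\tag{3}$$

For each $e\in G$, also divide a total weight $\eta$ equally among its reserve triples. Each gets $x_T(0)=O(p/n)$. The total reserve weight at any edge of $X$ is then $O(p^2)$.

## 5. The weighted process

We grow a set $M$ of main triples in continuous time, starting from $M=\emptyset$. Extensions now refer to $S=M\cup F$.

A main or reserve triple is *alive* if none of its pairs is covered by $M$ and it has no $0$-extension. Triples that are not alive have weight zero. Each alive main triple $T^*$ is added to $M$ at rate $x_{T^*}(t)$. Thus $M$ stays linear, and $M\cup F$ contains no member of $\mathcal E$.

An alive main triple $T^*$ *kills* an alive triple $T$ if $T$ would not be alive after adding $T^*$. This happens if they share a pair (including $T=T^*$), or if $T$ has an extension $(E,\{T^*\})$. Let $h_T$ be the total weight of the triples that kill $T$, and let $c_T$ be the total weight of those that kill it through an extension. Between jumps, the weights of alive triples evolve by
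$$\dot x_T=h_Tx_T.$$

Stop the process at time $1-\eta$, or earlier if some weight reaches $K/n$ or one of the bounds (C1)–(C4) fails for $M\cup F$. Each stopped weight is a bounded martingale, because its growth exactly compensates for the chance of being killed.

We can generate the process by accepting a ring of the clock of a main triple $T$ with probability $nx_T/K$. Then $M\subseteq F'$, so the probability of stopping because of (C1)–(C4) is $o(1)$.

Before stopping, all weights are $\tilde O(1/n)$, and we have the following.

- **(K1)** Each triple kills, and is killed by, $\tilde O(n)$ triples. In particular $h_T=\tilde O(1)$. This follows from (C1).
- **(K2)** If $e\not\subset T^*$, then $T^*$ kills $\tilde O(1)$ triples containing $e$. At most three of these share a pair with $T^*$, and (C3) bounds the rest.
- **(K3)** Two alive triples with no common pair have $\tilde O(1)$ common killers. Only $O(1)$ triples share a pair with both, and (C3) and (C4) bound the rest.

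We use Freedman's inequality in one form. Suppose predictable quantities $\delta_{T^*}(t)$, indexed by the main triples, satisfy
$$|\delta_{T^*}|=\tilde O(1/n),\qquad\sum_{T^*}x_{T^*}|\delta_{T^*}|=\tilde O(1).\tag{4}$$
Then, with probability $1-n^{-\omega(1)}$, the sum of $\delta_{T^*}$ over the jumps up to time $t$ stays within $\xi=n^{-1/3}$ of $\int_0^t\sum_{T^*} x_{T^*}\delta_{T^*}\,ds$. We apply this polynomially many times. All estimates below hold up to and including the stopping time.

For a pair $e$, let $a_e$ and $b_e$ be the total weights of the main and reserve triples containing it.

**Lemma 9.** With probability $1-o(1)$, every uncovered $e\in G$ satisfies
$$a_e(t)=\frac{1+O(\xi/\eta)}{1-t},\qquad b_e(t)=(1+o(1))\frac\eta{1-t},$$
and every $e\in X$ satisfies $b_e(t)=O(p^2)$.

*Proof.* Let $e\in G$ be uncovered. For $T^*\not\supset e$, let $\delta_{T^*}$ be the change in $a_e$ caused by adding $T^*$. In all other cases, and once $e$ is covered, put $\delta_{T^*}=0$. Condition (4) follows from (K1) and (K2). Moreover,
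$$\sum_{T^*}x_{T^*}\delta_{T^*}=-\sum_{\text{main }T\supset e}x_T(h_T-a_e).$$
Adding the growth between jumps leaves $a_e^2$. The same argument applies to $b_e$. So, while $e$ is uncovered,
$$a_e(t)=1+\int_0^ta_e^2\,ds\pm\xi,\qquad b_e(t)=\eta+\int_0^ta_eb_e\,ds\pm\xi.$$

Put $y=1+\int_0^ta_e^2\ge1$. Then $\dot y=(1+O(\xi))y^2$, so $1/y=1-t+O(\xi)$. This gives the estimate for $a_e$. Similarly, $y=\eta+\int_0^ta_eb_e\ge\eta$ satisfies $\dot y/y=(1+O(\xi/\eta))/(1-t)$, which gives the estimate for $b_e$.

No main triple contains an edge $e\in X$. For such $e$ the same argument gives $b_e(t)=b_e(0)\pm\xi$. ∎

To control $c_T$, fix $\tau\in\{1/n,2/n,\dots,1\}$ and $\lambda\in\{0,1/p\}$. For $t\le\tau$ define
$$z_{T'}(t)=\begin{cases}1&T'\in M\cup F,\\(\tau-t)x_{T'}&T'\text{ alive and main},\\ \lambda x_{T'}&T'\text{ alive and reserve},\\0&\text{otherwise,}\end{cases}\qquad P_T(t)=\sum_{E\in\mathcal E,\,E\ni T}\ \prod_{T'\in E\setminus\{T\}}z_{T'}(t).$$

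**Lemma 10.** With probability $1-o(1)$, for all $\tau,\lambda$, all $t\le\tau$ and all $T$ alive at time $t$,
$$P_T(t)+\int_0^tc_T\,ds\le P_T(0)+o(1),$$
with a uniform error term.

*Proof.* Only extensions $(E,Z)$ of $T$ in which all of $Z$ is alive contribute to $P_T$. Sums below range over these. Each has $Z\ne\emptyset$, because $T$ is alive. Write $w_E=\prod_{T'\in Z}z_{T'}$, and let $w_{E,T'}$ be this product with the factor for $T'$ omitted. Between jumps,
$$\dot P_T=\sum_E\Big(w_E\sum_{T'\in Z}h_{T'}-\sum_{\text{main }T'\in Z}x_{T'}w_{E,T'}\Big).$$
If $T^*$ does not kill $T$, then adding it changes $P_T$ by at most
$$\delta_{T^*}=\sum_E\Big([T^*\in Z]\,w_{E,T^*}-[T^*\text{ kills a member of }Z]\,w_E\Big).$$
Set $\delta_{T^*}=0$ if $T^*$ kills $T$, or if either triple is no longer alive.

We check (4). In a positive term, $s=|Z|\ge2$, since otherwise $T^*$ would kill $T$. By (C2), the positive terms with a given $s$ total
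$$\tilde O(n^{s-2}\cdot n^{-(s-1)})=\tilde O(1/n).$$
By (K1) and (C2), the negative terms with a given $s\ge2$ total
$$\tilde O(n\cdot n^{s-2}\cdot n^{-s})=\tilde O(1/n).$$
By (C3) and (C4), there are $\tilde O(1)$ negative terms with $s=1$, each of size $\tilde O(1/n)$. Finally, (C1) and (K1) give
$$\sum_{T^*}x_{T^*}|\delta_{T^*}|\le\sum_E\sum_{T'\in Z}\big(x_{T'}w_{E,T'}+h_{T'}w_E\big)=\tilde O(1).$$

Let $h'_E$ be the total weight of the triples that kill a member of $Z$ but do not kill $T$. Then
$$\dot P_T+\sum_{T^*}x_{T^*}\delta_{T^*}=\sum_Ew_E\Big(\sum_{T'\in Z}h_{T'}-h'_E\Big)-\sum_E\ \sum_{\substack{T^*\in Z\\T^*\text{ kills }T}}x_{T^*}w_{E,T^*}.$$
Only common killers of two members of the linear family $Z\cup\{T\}$ contribute to the bracket. So it is $\tilde O(1/n)$ by (K3). Also $\sum_Ew_E=\tilde O(1)$ by (C1). In the last double sum, the terms with $Z=\{T^*\}$ already total at least $c_T$.

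The right side is therefore at most $\tilde O(1/n)-c_T$. Integrating and applying Freedman's inequality proves the lemma. ∎

Define
$$r_T(t)=\sum_{E\in\mathcal E,\,E\ni T}\ \prod_{T'\in E\setminus\{T\}}\frac{tW_{T'}}n .$$
This is a polynomial in $t$ with bounded degree and bounded coefficients. By (3), (C5) and the fact that $T$ is unblocked,
$$P_T(0)\le r_T(\tau)+O(p)\ \text{ if }\lambda=0,\qquad P_T(0)=O(1)\ \text{ if }\lambda=1/p.\tag{5}$$

Take $\lambda=0$ and $t\le\tau\le t+1/n$. Lemma 10 gives $\int_0^tc_T\le r_T(t)+o(1)$ for alive $T$. Also
$$h_T\le c_T+\sum_{e\subset T,\,e\in G}a_e.$$
With Lemma 9, this shows that every alive triple satisfies
$$x_T(t)\le x_T(0)\,(1-t)^{-3}\,e^{r_T(t)+o(1)}.\tag{6}$$
The right side is $O(\eta^{-3}/n)$, which is less than $K/n$.

Hence, with probability $1-o(1)$, the process reaches time $1-\eta$ and the conclusions of Lemmas 9 and 10 hold. Call such a run *successful*.

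## 6. Completion and counting

**Lemma 11.** The output $M$ of a successful run lies in a Steiner triple system of girth greater than $g$, and $|M|=n^2/6-O(pn^2)$.

*Proof.* Work at time $1-\eta$. Every uncovered $e\in G$ has $b_e=1+o(1)$. Independently for each such $e$, pick a reserve triple $T\supset e$ with probability $x_T/b_e\le2x_T$. There are two kinds of bad event:

- two given triples that share an edge of $X$ are both picked;
- all triples of $Z\cup\{T\}$ are picked, for a given extension $(E,Z)$ of $T$.

Condition on an alive $T$ being picked. Events of the first kind involving $T$ have total probability $O(p^2)$ by Lemma 9. For the second kind, $Z$ is a nonempty set of alive reserve triples. Taking $\tau=1$ and $\lambda=1/p$, these events have total probability at most $2^gp\,P_T(1-\eta)$. This is $O(p)$ by Lemma 10 and (5).

Averaging over $T$, the bad events involving any one variable have total probability $O(p)$. The local lemma gives a choice $M'$ with no bad event. Thus $M\cup M'$ is linear and covers $G$, and $M\cup M'\cup F$ contains no member of $\mathcal E$.

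Let $L$ be the uncovered part of $X$. The graph $A$ has a triangle decomposition, by the omni-absorber theorem applied to the empty graph. The booster edges of $H$ are decomposed by $\phi_H(\mathcal B^+\setminus\{H_0\})$. Since $K_n$ is divisible, it follows that $L$ is divisible.

Choose $\mathcal H_L\subseteq\mathcal H$ that decomposes $L\cup A$. Add to $M\cup M'$ the family $\phi_H(\mathcal B^-)$ for each $H\in\mathcal H_L$, and the family $\phi_H(\mathcal B^+\setminus\{H_0\})$ for every other $H\in\mathcal H$. The result is a Steiner triple system contained in $M\cup M'\cup F$, so its girth is greater than $g$. Each of its triples outside $M$ uses one of the $O(pn^2)$ edges outside $G$. ∎

**Proof of Theorem 2.** Put $m=n^2/6$ and $w=\min W$, and define
$$\psi(T,t)=\log(W_T/w)+3\log\frac1{1-t}+r_T(t)\ \ge0.$$
Let $t_T$ be the time at which $T\in M$ was added. The stopped weights are martingales, so (3) gives
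$$\mathbb E\sum_{T\in M}\psi(T,t_T)\le(1+O(p))\sum_{T\in\binom{[n]}3}\frac{W_T}n\int_0^1\psi(T,t)\,dt=m\big(\Psi_g(W)+3-\log w+o(1)\big).\tag{7}$$
For the last equality, note that $\int_0^1t^{|E|-1}dt=1/|E|$. Hence
$$\sum_T\frac{W_T}n\int_0^1r_T(t)\,dt=\sum_{E\in\mathcal E}\prod_{T\in E}\frac{W_T}n=n^2\sum_{j=6}^g\frac1{j!}\sum_{E\in\mathcal E_j}t(E,W)+o(n^2).$$

Fix $\gamma\in(0,1)$. Call a run *good* if it is successful and also satisfies:

1. $\sum_{T\in M}\psi(T,t_T)$ is at most $1+\gamma$ times the right side of (7);
2. the integrated rate $I=\int\sum_{\text{main }T}x_T(t)\,dt$ is at least $|M|-n^{3/2}$.

The first condition has probability at least $\gamma/(1+\gamma)$ by Markov's inequality. The martingale $|M|-I$ has variance at most $n^2$, so the second fails with probability at most $1/n$. For large $n$, a run is therefore good with probability at least $\gamma/3$.

A run is determined by its output $M$ and the times $(t_T)_{T\in M}\in[0,1]^M$. Its probability density with respect to these times is
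$$e^{-I}\prod_{T\in M}x_T(t_T-).$$
On a good run, (3) and (6) give
$$\log x_T(t_T-)\le\log(w/n)+\psi(T,t_T)+o(1).$$
Lemma 11 gives $(m-|M|)\log n=o(n^2)$, and so also $I\ge m-o(n^2)$. Thus the density of a good run is at most
$$D=\exp\Big(-m\big(\log n-2-\Psi_g(W)\big)+O(\gamma n^2)+o(n^2)\Big).$$

The cube $[0,1]^M$ has volume one. So for any given $M$, the probability of a good run with output $M$ is at most $D$. Good runs therefore have at least $\gamma/(3D)$ distinct outputs.

By Lemma 11, each of these outputs lies in a system of girth greater than $g$ and omits only $O(pn^2)$ of its triples. One system contains only $e^{o(n^2)}$ such subsets. Therefore
$$\log S_g(n)\ge\frac{n^2}6\big(\log n-2-\Psi_g(W)\big)-O(\gamma n^2)-o(n^2).$$
Since $\gamma$ was arbitrary, this proves Theorem 2, and with it Theorem 1. ∎
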